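\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lam}{\lambda}

\title{On Dedekind's problem and the sparse Sperner theorem:\\ a short proof by random sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jenssen, Malekshahian and Park found asymptotic expansions for the number of antichains in the Boolean lattice $B_n$ and for the number of antichains of size $\beta\binom{n}{\lfloor n/2\rfloor}$, and deduced a sparse version of Sperner's theorem. We give a short proof of these results. It rests on a container theorem for two consecutive layers, in which the container is read off from one random sample. The argument also shows that almost all antichains of size $\beta\binom{n}{\lfloor n/2\rfloor}$ lie in three central layers once $\beta\ge C\ln^2 n/n$, as those authors conjectured.
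\end{abstract}

\section{Introduction}

An \emph{antichain} in the Boolean lattice $B_n=(2^{[n]},\subseteq)$ is a family of sets none of which contains another. Dedekind's problem is to determine the number $\psi(n)$ of antichains. Throughout, we put
\[
k=\lceil n/2\rceil,\qquad N=\binom nk,
\]
and we let $\kappa$ be the number of middle layers, so that $\kappa=1$ for $n$ even and $\kappa=2$ for $n$ odd. Sperner~\cite{Sp} showed that no antichain has more than $N$ members, and Kleitman~\cite{Kl} showed that $\log_2\psi(n)\sim N$. The asymptotics of $\psi(n)$ itself are due to Korshunov~\cite{Ko}, with a second proof by Sapozhenko~\cite{Sa91}.

Jenssen, Malekshahian and Park~\cite{JMP} went considerably further, and also treated the number $\psi(n,m)$ of antichains of size $m$. Our purpose is to give a simpler proof of their four main results \cite[Theorems 1.2--1.5]{JMP}. The first is their sparse version of Sperner's theorem.

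\begin{theorem}[\cite{JMP}]\label{t:sperner}
Let $m\in[N]$ and write $\frac mN=\frac34-\frac{\ln n}{4n}+\frac{h(n)}n$. The probability that a uniformly random antichain of size $m$ lies inside a middle layer tends to $1$ if $h(n)\to\infty$, and to $0$ if $h(n)\to-\infty$. If $h(n)\to c\in\mathbb R$, it tends to
\[
\exp\Big(-\frac{3e^{-2c}}{\sqrt{2\pi}}\Big)\ \text{ for $n$ even},\qquad
\exp\Big(-\frac{15e^{-2c}}{4\sqrt{2\pi}}\Big)\ \text{ for $n$ odd}.
\]
\end{theorem}

Behind it lies an expansion of $\psi(n,m)$.

\begin{theorem}[\cite{JMP}]\label{t:size}
For each parity of $n$ there are rational functions $R_j(n,\beta)$, $j\ge1$, computable in time $e^{O(j\ln j)}$, with the following property. If $t\ge1$ is fixed and $\beta=m/N\le 1$ is bounded away from $0$, then
\[
\psi(n,m)=(\kappa+o(1))\binom Nm\exp\bigg[N\sum_{j=1}^{t-1}R_j(n,\beta)(1-\beta)^{jk}+O\big(n^{12t}N(1-\beta)^{tk}\big)\bigg].
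\]
\end{theorem}

At $\beta=1$ the exponent is read as $0$. The error term is $o(1)$ whenever $\beta\ge1-4^{-1/t}+\epsilon$ with $\epsilon>0$ fixed, and this is the assertion proved in~\cite{JMP} (see Theorem~5.1 there). Theorem~1.3 of~\cite{JMP} is phrased with $t=\lceil\log_{1/(1-\beta)}4\rceil$. That phrasing needs a small correction when $(1-\beta)^t\to1/4$: one should then keep the term $j=t$, which by Theorem~\ref{t:size} is always enough. For example, if $\beta=1/2$ and $n$ is even, the formula for $R_2$ in the appendix of~\cite{JMP} shows that the term $j=2$ has order $n^{3/2}$.

The third result refines the Korshunov--Sapozhenko formula to arbitrary exponential precision.

\begin{theorem}[\cite{JMP}]\label{t:ded}
For each parity of $n$ there are polynomials $P_j^-(n),P_j^+(n)$, $j\ge1$, of degree at most $2j$ and computable in time $e^{O(j\ln j)}$, such that for every fixed $t\ge1$,
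\[
\psi(n)=\Big(\kappa+o\big(n^{O(t)}2^{-tn/2}\big)\Big)\,2^N
\exp\bigg[\sum_{j=1}^{t+1}\bigg(\binom n{k-1}P_j^-(n)+\binom n{k+1}P_j^+(n)\bigg)2^{-jk}\bigg].
\]
\end{theorem}

By \emph{three central layers} we mean a middle layer and the two layers next to it. The last result was proved in~\cite{JMP} for $\beta\ge C\ln^2n/\sqrt n$. Our proof gives a wider range, and so confirms \cite[Conjecture 9.1]{JMP}.

\begin{theorem}\label{t:three}
There is a constant $C$ such that whenever $C\ln^2n/n\le\beta\le1$, all but a $o(1)$ proportion of the antichains of size $\lfloor\beta N\rfloor$ lie in three central layers.
\end{theorem}

\subsection{Methods and related work}

We keep the framework of~\cite{JMP}, which comes from work of Jenssen and Perkins~\cite{JP} on the hypercube. An antichain $I$ receives weight $\lam^{|I|}$ and is viewed as a subset of a middle layer together with some defects, and the defects are handled by the cluster expansion. The passage to a fixed size through a local limit theorem follows Jenssen, Perkins and Potukuchi~\cite{JPP}. Sections~\ref{s:exp}--\ref{s:proofs} are streamlined versions of arguments in these three papers.

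The difficulty lies in bounding the total weight of large defects. In~\cite{JMP} this is done with a three-layer version of Sapozhenko's container method~\cite{Sa87,Sa91}. Each of two sets is approximated in two rounds, using the refined container lemma of~\cite{JMP2}, and the pair is reconstructed in four cases. The outer layers are then removed one at a time by comparing cluster expansions inside larger lattices. Jenssen, Park and Sarantis~\cite{JPS} follow a similar plan for $\{0,1,2\}^n$. We replace this part of the proof by two ideas.

The first is a direct construction of containers. Suppose that $A$ lies in one layer and has neighbourhood $G$ in the next. We take a random sample of the upper layer, and let the container $S\supseteq A$ consist of the nearby vertices all of whose sampled neighbours lie in $G$. To say which sampled vertices lie in $G$, we guess the answer for each from an earlier sampled vertex and list the wrong guesses. If the sampling rate is itself random, then both the length of this list and the saving $|G|-|S|$ are governed by one quadratic function of $G$, and two first moment calculations suffice.

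Random sampling, and the use of a small linked set to locate a defect, go back to Sapozhenko~\cite{Sa87}. The closest precedent for our encoding is the \emph{sparse exposure} of Hadas and Peled~\cite{HP}. In an entropy argument, they bound the cost of a sparse sample by an interface energy, and obtain long-range order on the hypercube for $\lam\ge C\ln n/n$. Their estimates concern the whole configuration, whereas the cluster expansion needs a bound for individual defects. We use no result from~\cite{HP}.

The second idea is that two layers are enough. The antichains lying beneath a set $S$ have total weight barely more than $(1+\lam)^{|S|}$. This bound and the bound on defects prove each other, by induction on the layer. As a result, one polymer model describes the whole lattice.

Apart from textbook facts, we quote only the Koteck\'y--Preiss theorem and the spectrum of the Johnson graph.

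\subsection{Structure of the paper}

Section~\ref{s:prelim} collects the quoted tools. In Section~\ref{s:model} we state the container theorem and use it to control all defects. Section~\ref{s:exp} expands the partition function, and Section~\ref{s:size} conditions on the size. Theorems~\ref{t:sperner}--\ref{t:three} are deduced in Section~\ref{s:proofs}, for both parities at once. The container theorem is proved in Section~\ref{s:cont}, which can be read directly after its statement.

\subsection{A note on asymptotic notation}

We always assume that $n$ is large. Implicit constants are absolute, except that they may depend on $t$ and on any fixed compact range prescribed for $\lam$ or $\beta$. In particular they are absolute in Sections~\ref{s:model} and~\ref{s:cont}.

\section{Preliminaries}\label{s:prelim}

Let $L_r=\binom{[n]}r$, and write $L_{<r}$, $L_{\le r}$, $L_{\ge r}$ for the corresponding unions of layers. The \emph{shadow} $\partial_rD$ of $D\subseteq B_n$ is the set of members of $L_r$ that contain, or are contained in, a member of $D$. Since $B_n$ can be partitioned into chains that all meet $L_k$, every antichain $D$ satisfies
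\begin{equation}\label{e:chain}
|D|\le|\partial_kD|.
\end{equation}
A graph of maximum degree $\Delta\ge 2$ has at most $\Delta^{2s}$ connected vertex sets of size at most $s$ through a given vertex, as one sees by walking around a spanning tree.

\subsection{Polymer models and cluster expansion}

Consider a finite set of \emph{polymers} $\gamma$ with weights $w(\gamma)>0$ and a symmetric relation $\nsim$ of \emph{incompatibility}, where $\gamma\nsim\gamma$ always. The partition function is $\Xi=\sum_\Lambda\prod_{\gamma\in\Lambda}w(\gamma)$, the sum being over sets $\Lambda$ of pairwise compatible polymers. Clearly
\begin{equation}\label{e:triv}
1\le\Xi\le\exp\Big(\sum_\gamma w(\gamma)\Big).
\end{equation}
A \emph{cluster} is a tuple $\Gamma=(\gamma_1,\dots,\gamma_s)$ for which the graph $H$ on $[s]$ with edges $\{ij:\gamma_i\nsim\gamma_j\}$ is connected. Its weight is $w(\Gamma)=\frac{\phi(H)}{s!}\prod_iw(\gamma_i)$, where $\phi(H)$ is the sum of $(-1)^{e(H')}$ over the connected spanning subgraphs $H'$ of $H$. Every other function of polymers is extended additively to clusters and to sets of polymers.

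\begin{theorem}[Koteck\'y and Preiss~\cite{KP}; see also~\cite{Ue}]\label{t:KP}
Let $a,b$ be nonnegative functions such that $\sum_{\gamma'\nsim\gamma}w(\gamma')e^{a(\gamma')+b(\gamma')}\le a(\gamma)$ for every polymer $\gamma$. Then $\ln\Xi=\sum_\Gamma w(\Gamma)$, and for every polymer $\gamma$ the sum of $|w(\Gamma)|e^{b(\Gamma)}$ over the clusters having an entry incompatible with $\gamma$ is at most $a(\gamma)$.
\end{theorem}

\subsection{Isoperimetry}

For $1\le r\le n-1$, the \emph{Johnson graph} on $L_r$ joins two sets when they differ in exactly two coordinates. It is $r(n-r)$-regular, and two distinct vertices have at most $n$ common neighbours. Its second eigenvalue is $r(n-r)-n$ \cite[Section 9.1]{BCN}. Hence the number $\nabla(G)$ of edges leaving a set $G\subseteq L_r$ satisfies
\begin{equation}\label{e:gap}
\nabla(G)\ge n|G|\big(1-|G|/|L_r|\big).
\end{equation}

\section{Reducing to central layers}\label{s:model}

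\subsection{The container theorem}

Let $1\le r\le k$, and let $\Sigma$ be the inclusion graph between $L_{r-1}$ and $L_r$. For $G\subseteq L_r$ put
\[
A_G=\{x\in L_{r-1}:\partial_r\{x\}\subseteq G\}.
\]
Call a nonempty set $G$ \emph{admissible} if $G=\partial_rA_G$, the set $A_G\cup G$ is connected in $\Sigma$, and
\begin{equation}\label{e:half}
|A_G|\le N/2\quad\text{in the case } n=2r-1.
\end{equation}
Condition~\eqref{e:half} is relevant only between the two middle layers for odd $n$. An admissible set has at least $n/2$ elements. Define
\[
f(g)=\max\big\{g/n,\ \min\{g,n^2\}\big\}.
\]

\begin{theorem}\label{t:cont}
There are absolute constants $K,c_0>0$ such that for all $1\le r\le k$ and $y_0\in L_r$ there are families $\cS_1,\cS_2,\dots$ of subsets of $L_{r-1}$ with
\[
|\cS_u|\le\exp(Ku\ln^2n/n)
\]
and the following property. For every admissible $G\ni y_0$ there are $u\ge2c_0f(|G|)$ and $S\in\cS_u$ such that $A_G\subseteq S$ and $|S|=|G|-u$.
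\end{theorem}

Put $\lam_0=C_0\ln^2n/n$, where $C_0$ is a large absolute constant. From now on we assume $\lam\ge\lam_0$.

\subsection{Induction on the layers}

Join two sets of $L_{<r}$ when their shadows in $L_r$ meet. An \emph{$r$-polymer} is a nonempty antichain $\gamma\subseteq L_{<r}$ that is connected in this sense and for which $G=\partial_r\gamma$ satisfies~\eqref{e:half}. Its weight is
\[
w_r(\gamma)=\lam^{|\gamma|}(1+\lam)^{-|\partial_r\gamma|}.
\]
The supersets of any one member of $\gamma$ span a connected subgraph of $\Sigma$, so $\partial_{r-1}\gamma\cup G$ is connected. Since $G=\partial_r\partial_{r-1}\gamma$, it follows that $\partial_{r-1}\gamma\subseteq A_G$ and that $G$ is admissible.

\begin{proposition}\label{p:main}
For all $1\le r\le k$ and $y\in L_r$, the $r$-polymers satisfy
\begin{equation}\label{e:main}
\sum_{\gamma:\ y\in\partial_r\gamma}w_r(\gamma)(1+\lam)^{c_0f(|\partial_r\gamma|)}\le n^{-11}.
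\end{equation}
\end{proposition}

\begin{proof}
For $S\subseteq L_r$, let $Z_r(S)$ be the sum of $\lam^{|I|}$ over the antichains $I\subseteq L_{\le r}$ with $\partial_rI\subseteq S$. Along with~\eqref{e:main} we prove that
\begin{equation}\label{e:ind}
Z_r(S)\le(1+\lam)^{|S|}\exp(n^{-11}|S|)\qquad(0\le r<k,\ S\subseteq L_r).
\end{equation}
This is trivial for $r=0$.

Assume~\eqref{e:ind} for $r-1$. To each $\gamma$ in~\eqref{e:main} assign a pair $(u,S)$ given by Theorem~\ref{t:cont} for $G=\partial_r\gamma$ and $y_0=y$. Then $u\ge c_0n$ and $|S|\le|G|=O(nu)$. The polymers assigned to $(u,S)$ have $\partial_{r-1}\gamma\subseteq S$ and $|\partial_r\gamma|=|S|+u$, so together they contribute at most
\[
Z_{r-1}(S)(1+\lam)^{-|S|-u/2}\le e^{O(u/n^{10})}(1+\lam)^{-u/2}.
\]
If $C_0$ is large in terms of $K$, the left side of~\eqref{e:main} is therefore at most
\[
\sum_{u\ge c_0n}e^{(K+1)u\ln^2n/n}(1+\lam_0)^{-u/2}\le\sum_{u\ge c_0n}e^{-u\ln^2n/n}\le n^{-11}.
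\]

Now let $r<k$, so that~\eqref{e:half} is vacuous. An antichain counted by $Z_r(S)$ consists of $r$-polymers with disjoint shadows inside $S$, together with a subset of the rest of $S$. Hence
\[
Z_r(S)\le(1+\lam)^{|S|}\exp\Big(\sum_{\gamma:\ \partial_r\gamma\subseteq S}w_r(\gamma)\Big),
\]
and summing~\eqref{e:main} over $y\in S$ gives~\eqref{e:ind} for $r$.
\end{proof}

\subsection{One polymer model for the whole lattice}

From here on, a \emph{polymer} is either a $k$-polymer or the image of an $(n-k)$-polymer under complementation $v\mapsto[n]\setminus v$. The former lie below $L_k$ and the latter above it. Put
\[
g(\gamma)=|\partial_k\gamma|,\qquad w(\gamma)=\lam^{|\gamma|}(1+\lam)^{-g(\gamma)},
\]
and call two polymers compatible if their shadows in $L_k$ are disjoint. Let $\Xi=\Xi(\lam)$ be the partition function. Proposition~\ref{p:main} gives
\begin{equation}\label{e:key}
\sum_{\gamma:\ y\in\partial_k\gamma}w(\gamma)(1+\lam)^{c_0f(g(\gamma))}\le2n^{-11}\qquad(y\in L_k).
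\end{equation}
Since $f(g)\ge g/n$, we also have
\begin{equation}\label{e:room}
(1+\lam)^{c_0f(g)/2}\ge e^{2g/n^3}.
\end{equation}

Comparable sets have intersecting shadows in $L_k$. So we obtain an antichain by taking the union of a compatible set $\Lambda$ of polymers and any subset of $L_k$ that avoids their shadows. Let $\cA^+$ be the family of antichains obtained in this way. Each $I\in\cA^+$ arises once, because $\Lambda$ must be the set of components of $I\setminus L_k$ under intersection of shadows. Thus
\begin{equation}\label{e:Z}
Z^+(\lam):=\sum_{I\in\cA^+}\lam^{|I|}=(1+\lam)^N\,\Xi.
\end{equation}
Let $\mu$ be the probability measure on $\cA^+$ given by $\mu(I)=\lam^{|I|}/Z^+(\lam)$.

In any antichain, a member below $L_k$ and a member above $L_k$ have disjoint shadows. So only~\eqref{e:half} can keep an antichain out of $\cA^+$, and for even $n$ the family $\cA^+$ contains all antichains. For odd $n$, let $\cA^-$ be the image of $\cA^+$ under complementation.

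\begin{lemma}\label{l:phase}
\begin{enumerate}
\item[(a)] $\mu(I\not\subseteq L_{k-1}\cup L_k\cup L_{k+1})\le N(1+\lam)^{-c_0n^2/8}\le e^{-\Omega(n\ln^2n)}$.
\item[(b)] If $n$ is odd, then every antichain lies in $\cA^+\cup\cA^-$, and $\mu(\cA^+\cap\cA^-)\le e^{-\Omega(N/n^4)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A polymer $\gamma$ belongs to $\Lambda$ with probability at most $w(\gamma)$. If $\gamma\not\subseteq L_{k-1}\cup L_{k+1}$ then $g(\gamma)\ge n^2/8$. Now sum~\eqref{e:key} over $y$.

(b) Let $I$ be an antichain. Let $A$ be the set of $x\in L_{k-1}$ whose neighbours in $L_k$ all lie in $\partial_k(I\cap L_{<k})$. Let $A'$ be the set of $y\in L_k$ whose neighbours in $L_{k-1}$ all lie in $\partial_{k-1}(I\cap L_{\ge k})$. Suppose that some $y\in A'$ has a neighbour in $A$. Then $v\subseteq x\subset y$ for some $v\in I$ and $x\in L_{k-1}$. As $y\in A'$, this $x$ is strictly contained in a member of $I$, which is impossible. The two middle layers have a perfect matching, so $|A|+|A'|\le N$. If $|A|\le N/2$ then $I\in\cA^+$, and if $|A'|\le N/2$ then $I\in\cA^-$.

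Next let $\cB=\{I\in\cA^+:|I\cap L_k|\le|I\cap L_{k-1}|\}$. Complementation preserves $\cA^+\cap\cA^-$ and swaps the middle layers, so $\mu(\cA^+\cap\cA^-)\le2\mu(\cB)$. With $\delta=n^{-3}$, \eqref{e:chain} and~\eqref{e:triv} give
\[
\sum_{I\in\cB}\lam^{|I|}\le\sum_{I\in\cA^+}\lam^{|I|}e^{\delta(|I\setminus L_k|-|I\cap L_k|)}
\le(1+\lam e^{-\delta})^N\exp\Big(\sum_\gamma w(\gamma)e^{2\delta g(\gamma)}\Big).
\]
The last sum is at most $2Nn^{-11}$ by~\eqref{e:key} and~\eqref{e:room}, and $1+\lam e^{-\delta}\le(1+\lam)e^{-1/n^4}$. Dividing by $Z^+(\lam)\ge(1+\lam)^N$ completes the proof.
\end{proof}

\section{Expanding the partition function}\label{s:exp}

We use Theorem~\ref{t:KP} with $a(\gamma)=n^{-10}g(\gamma)$. Its hypothesis holds for any $b\ge0$ such that
\begin{equation}\label{e:check}
\sum_{\gamma:\ y\in\partial_k\gamma}w(\gamma)e^{a(\gamma)+b(\gamma)}\le n^{-10}\qquad(y\in L_k).
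\end{equation}
Every cluster has an entry incompatible with some polymer $\{x\}$, $x\in L_{k+1}$. So~\eqref{e:check} implies
\begin{equation}\label{e:tail}
\sum_\Gamma|w(\Gamma)|e^{b(\Gamma)}\le Nn^{-9}.
\end{equation}

\begin{lemma}\label{l:var}
Let $\chi$ be a real function on polymers with $|\chi|\le g$. Under $\mu$, both $|\E\chi(\Lambda)|$ and $\operatorname{Var}\chi(\Lambda)$ are at most $2N/n^3$.
\end{lemma}

\begin{proof}
By~\eqref{e:key} and~\eqref{e:room}, condition~\eqref{e:check} holds with $b=g/n^3$. For $|s|<n^{-3}$, Theorem~\ref{t:KP} therefore also applies to the weights $we^{s\chi}$, and gives $\ln\E e^{s\chi(\Lambda)}=\sum_\Gamma w(\Gamma)(e^{s\chi(\Gamma)}-1)$. The first two derivatives at $s=0$ are at most $\sum_\Gamma|w(\Gamma)|g(\Gamma)^2$ in absolute value. Now use $g^2\le2n^6e^{g/n^3}$ and~\eqref{e:tail}.
\end{proof}

\begin{proposition}\label{p:exp}
For each parity of $n$ there are $Q_j^-,Q_j^+\in\mathbb Q[n,\lam,(1+\lam)^{-1}]$, of degree at most $2j-2$ in $n$ and computable in time $e^{O(j\ln j)}$, such that for fixed $t\ge1$ and for $\lam$ in a fixed compact subset of $(0,\infty)$,
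\[
\ln\Xi=\sum_{j=1}^{t-1}\bigg(\binom n{k-1}Q_j^-+\binom n{k+1}Q_j^+\bigg)(1+\lam)^{-jk}+O\big(n^{12t}N(1+\lam)^{-tk}\big).
\]
\end{proposition}

\begin{proof}
Set $\|\gamma\|=|\gamma|$ if $\gamma\subseteq L_{k-1}\cup L_{k+1}$, and $\|\gamma\|=\infty$ otherwise. The $j$th term will be the total weight of the clusters with $\|\Gamma\|=j$.

\emph{The error term.} Let $\theta=(1+\lam)^kn^{-12}>1$. We verify~\eqref{e:check} for $b(\gamma)=\min\{\|\gamma\|,t\}\ln\theta$. If $g(\gamma)\ge2tn/c_0$, then $e^{b(\gamma)}\le(1+\lam)^{c_0f(g(\gamma))/2}$. By~\eqref{e:key} and~\eqref{e:room}, these polymers contribute at most $2n^{-11}$.

Every other polymer has $g(\gamma)=O(n)$ and so lies in $L_{k-1}$ or $L_{k+1}$. Any $s$ sets from one of these layers have a shadow of size at least $sk-\binom s2$. Hence $s=|\gamma|$ is bounded and $w(\gamma)e^{a(\gamma)}=O((1+\lam)^{-sk})$. There are $O(n^{2s-1})$ such polymers of size $s$ with $y\in\partial_k\gamma$, so they contribute $\sum_sO(n^{2s-1-12s})=O(n^{-11})$. This proves~\eqref{e:check}. By~\eqref{e:tail}, the clusters with $\|\Gamma\|\ge t$ have total absolute weight at most $N\theta^{-t}$.

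\emph{The main terms.} We count clusters by their active coordinates, as in~\cite{JP,JMP}. Given a cluster with $\|\Gamma\|=j$, order the members of each of its polymers, and compensate by dividing its weight by $\prod_i|\gamma_i|!$. This gives a sequence $x_1,\dots,x_j$ in $L_{k-1}\cup L_{k+1}$, cut into blocks. Two such sets have intersecting shadows exactly when they differ in at most two coordinates. By connectedness, $E=\bigcup_i(x_i\triangle x_1)$ has at most $2j-2$ elements.

Let $e_1=|E\cap x_1|$ and $e_2=|E\setminus x_1|$, and relabel each of these two parts of $E$ in increasing order. The \emph{pattern} of the sequence consists of the sign in $|x_1|=k\pm1$, the numbers $e_1,e_2$, the block lengths, and the relabelled sets $x_i\triangle x_1$. Writing $r=|x_1|$, each pattern occurs
\[
\binom nr\binom r{e_1}\binom{n-r}{e_2}
\]
times; condition~\eqref{e:half} is automatic for polymers of bounded size. The pattern determines the graph $H$. Given the parity of $n$, it also determines each $g(\gamma_i)-k|\gamma_i|$, by inclusion--exclusion. So the weight of the sequence is a rational multiple of $\lam^j(1+\lam)^{\alpha-jk}$, where the multiple and the integer $\alpha=O(j^2)$ depend only on the pattern and the parity. Summing over patterns defines $Q_j^\pm$.

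A pattern is specified by its sign, $e_1,e_2$, the block lengths, a tree on $[j]$, and at most two relabelled coordinates for each edge of the tree. So the patterns can be listed in time $e^{O(j\ln j)}$. Finally, fix a vertex $v$ of a set $V\subseteq V(H)$, and sort the subgraphs of $H[V]$ by the component of $v$. This gives
\[
\sum_{v\in V'\subseteq V}\phi(H[V'])\,\mathbf 1_{\{V\setminus V'\text{ independent}\}}=\mathbf 1_{\{V\text{ independent}\}},
\]
a recursion that computes $\phi(H)$ in time $e^{O(j)}$.
\end{proof}

\section{Antichains of a given size}\label{s:size}

Write $\beta=m/N$. We first dispose of densities close to $1$.

\begin{lemma}\label{l:dense}
There is a constant $\beta_1\in(0.9,1)$ such that for $\beta\ge\beta_1$ almost all antichains of size $m$ lie in a middle layer. In particular $\psi(n,m)\sim\kappa\binom Nm$ in this range.
\end{lemma}

\begin{proof}
Take $\lam=m/(N+1-m)$. Then $\binom Nm\lam^m$ is a largest term of the binomial expansion of $(1+\lam)^N$, so it is at least $(1+\lam)^N/(N+1)$. If $\beta_1$ is close enough to $1$, then $(1+\lam)^{c_0/2}\ge8$. Every polymer has $f(g(\gamma))\ge n/2$, so \eqref{e:triv} and~\eqref{e:key} give $\Xi-1=O(4^{-n})$. The members of $\cA^+$ not contained in $L_k$ have total weight $(1+\lam)^N(\Xi-1)$. Hence $O(N4^{-n})\binom Nm=o\big(\binom Nm\big)$ of them have size $m$. For odd $n$, use symmetry and Lemma~\ref{l:phase}(b).
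\end{proof}

\begin{lemma}\label{l:saddle}
Let $2\lam_0\le\beta\le\beta_1$. Then almost all antichains of size $m$ lie in three central layers, and
\[
\psi(n,m)=(\kappa+o(1))\binom Nm\beta^m(1-\beta)^{N-m}\min_{\lam>0}\lam^{-m}Z^+(\lam).
\]
The minimum is attained at some $\lam=\frac\beta{1-\beta}+O(n^{-3})$.
\end{lemma}

\begin{proof}
Let $p=\lam/(1+\lam)$ and $\chi(\gamma)=|\gamma|-pg(\gamma)$, so that $|\chi|\le g$ by~\eqref{e:chain}. Under $\mu$, and conditionally on $\Lambda$, the size $|I|$ is distributed as
\[
\sum_{\gamma\in\Lambda}|\gamma|+\mathrm{Bin}(N-g(\Lambda),p),
\]
which has mean $pN+\chi(\Lambda)$. By Lemma~\ref{l:var} and continuity we may choose $\lam\ge\lam_0$ with $\E|I|=m$, and then $p=\beta+O(n^{-3})$. The function $\ln(\lam^{-m}Z^+(\lam))$ is convex in $\ln\lam$ with derivative $\E|I|-m$, so this $\lam$ is a minimiser.

Put $\sigma^2=\beta(1-\beta)N$. By Lemma~\ref{l:var} and Chebyshev's inequality, $g(\Lambda)\le N/n$ with probability $1-O(1/N)$, and $pN+\chi(\Lambda)=m+o(\sigma)$ with probability $1-o(1)$. We apply the local limit theorem for the binomial distribution. On the first event, the conditional probability that $|I|=m$ is $O(1/\sigma)$. On both events it is $(1+o(1))/(\sqrt{2\pi}\sigma)$. Therefore, using Stirling's formula,
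\[
\mu(|I|=m)\sim\frac1{\sqrt{2\pi}\,\sigma}\sim\binom Nm\beta^m(1-\beta)^{N-m}.
\]
The family $\cA^+$ has exactly $\mu(|I|=m)\lam^{-m}Z^+(\lam)$ members of size $m$. Since $\mu(|I|=m)\ge2^{-n}$, Lemma~\ref{l:phase} shows that almost all of them lie in $L_{k-1}\cup L_k\cup L_{k+1}$ and, for odd $n$, that almost none belong to $\cA^-$. Both claims follow, by the symmetry between $\cA^+$ and $\cA^-$ when $n$ is odd.
\end{proof}

\section{The proofs of Theorems~\ref{t:sperner}--\ref{t:three}}\label{s:proofs}

\subsection{Theorems~\ref{t:ded} and~\ref{t:three}}

Take $\lam=1$. By~\eqref{e:Z} and Lemma~\ref{l:phase}(b) we have $\psi(n)=(\kappa+O(e^{-n^2}))2^N\Xi(1)$. Proposition~\ref{p:exp}, with $t+2$ in place of $t$, now gives Theorem~\ref{t:ded} with $P_j^\pm(n)=Q_j^\pm(n,1)$. Theorem~\ref{t:three}, with $C=3C_0$, is contained in Lemmas~\ref{l:dense} and~\ref{l:saddle}. \qed

\subsection{Theorem~\ref{t:size}}

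Suppose first that $\beta\le\beta_1$. Put $Q_j=\frac k{n-k+1}Q_j^-+\frac{n-k}{k+1}Q_j^+$ and
\[
F(x,z)=\ln(1+x)-\beta\ln\Big(1+\frac x\beta\Big)+\sum_{j=1}^{t-1}Q_j\Big(n,\frac{\beta+x}{1-\beta}\Big)(1+x)^{-jk}z^j.
\]
Substitute $\lam=(\beta+x)/(1-\beta)$ in Lemma~\ref{l:saddle}; the minimiser has $x=O(n^{-3})$. With $z_0=(1-\beta)^k$, Proposition~\ref{p:exp} yields
\begin{equation}\label{e:min}
\psi(n,m)=(\kappa+o(1))\binom Nm\exp\Big[N\min_{-1/n\le x\le1/n}F(x,z_0)+O(n^{12t}Nz_0^t)\Big].
\end{equation}

Now let $x,z$ be complex, with $|x|\le1/n$ and $|z|\le n^{-3}$. As $Q_j$ and its derivative in $\lam$ are $O(n^{2j-2})$, we have $F=O(1)$ and
\[
F_x(x,z)=\frac{(1-\beta)x}{(1+x)(\beta+x)}+O(n^{-2}).
\]
By Rouch\'e's theorem, $F_x(\cdot,z)$ has exactly one zero $x(z)$ in $|x|<1/n$. This zero is simple, hence analytic in $z$, and $x(0)=0$. For real $z$ we have $F_x(-1/n,z)<0<F_x(1/n,z)$, so $x(z)$ is real and minimises $F(\cdot,z)$ on $[-1/n,1/n]$.

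For $j<t$, let $R_j$ be the coefficient of $z^j$ in $F(x(z),z)$. Since $F(0,0)=0$ and $z_0$ is exponentially small, Cauchy's estimates show that the minimum in~\eqref{e:min} equals
\[
\sum_{j=1}^{t-1}R_jz_0^j+O(n^{3t}z_0^t).
\]
This is the required formula.

The coefficients of $x(z)$ are found one by one from $F_x(x(z),z)=0$, and the only division needed is by $F_{xx}(0,0)=(1-\beta)/\beta$. Hence $R_j$ is a polynomial in $n$, $\beta$, $1/\beta$, $1/(1-\beta)$ and $1/(k+1)$. It depends only on $Q_1,\dots,Q_j$, and so not on $t$. It is obtained from them by $j^{O(1)}$ operations on rational functions of degree $j^{O(1)}$, which gives the claimed running time.

Finally, if $\beta\ge\beta_1>0.9$, this form of $R_j$ shows that $N|R_j|(1-\beta)^{jk}\le n^{O(1)}2^n(1-\beta)^{k-O(1)}=o(1)$. In this range the theorem follows from Lemma~\ref{l:dense}. \qed

\medskip
The clusters with $\|\Gamma\|=1$ are the single vertices of $L_{k-1}\cup L_{k+1}$. Since $R_1=F_z(0,0)=Q_1(n,\frac\beta{1-\beta})$, we get
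\begin{equation}\label{e:R1}
R_1=\frac{2\beta n}{n+2}\ \text{ for $n$ even},\qquad R_1=\frac\beta{1-\beta}+\frac{n-1}{n+3}\,\beta\ \text{ for $n$ odd}.
\end{equation}

\subsection{Theorem~\ref{t:sperner}}

The probability in question is $\kappa\binom Nm/\psi(n,m)$. By passing to subsequences we may treat three ranges of $\beta$ separately. Lemma~\ref{l:dense} covers $\beta\ge\beta_1$.

If $2/3\le\beta\le\beta_1$, then by Theorem~\ref{t:size} with $t=2$ the probability is $(1+o(1))\exp(-NR_1(1-\beta)^k)$. We have
\[
N(1-\beta)^{n/2}\sim\sqrt{\frac2{\pi n}}\Big(1+\frac{\ln n-4h(n)}n\Big)^{n/2}.
\]
This tends to $2e^{-2c}/\sqrt{2\pi}$ if $h(n)\to c$. By monotonicity it tends to $0$ if $h(n)\to\infty$ and to $\infty$ if $h(n)\to-\infty$. By~\eqref{e:R1}, the remaining factor $R_1(1-\beta)^{k-n/2}$ is $\Theta(1)$. When $\beta\to3/4$ it tends to $3/2$ for even $n$ and to $15/8$ for odd $n$. This gives the stated limits.

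Now let $\beta<2/3$ and fix an integer $m_0\ge1$. The antichains with one member in $L_{k+1}$ and the others in $L_k$ number
\[
\binom n{k+1}\binom{N-k-1}{m-1}\sim m\Big(1-\frac mN\Big)^k\binom Nm.
\]
The function $m(1-m/N)^k$ is log-concave in $m$. It tends to $m_0$ at $m=m_0$ and to $\infty$ at $m=2N/3$. So $\psi(n,m)\ge(m_0-o(1))\binom Nm$ when $m\ge m_0$. When $m<m_0$, the same bound follows by counting the $m$-subsets of each of $L_{k+1},\dots,L_{k+m_0}$. As $m_0$ is arbitrary, the probability tends to $0$. \qed

\section{Proof of Theorem~\ref{t:cont}}\label{s:cont}

Write $X=L_{r-1}$, $Y=L_r$ and $d=n-r+1$. In $\Sigma$, the vertices of $X$ have degree $d$ and those of $Y$ have degree $r$. We have $n/2\le d\le n$ and $r\le d$, with $r=d$ exactly when $n=2r-1$. Distances are measured in $\Sigma$. Let $J$ be the Johnson graph on $Y$, which has degree $\Delta=r(d-1)$. Two distinct vertices of $Y$ have one common neighbour in $X$ if they are adjacent in $J$, and none otherwise.

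\subsection{Preliminaries}

Fix an admissible $G\ni y_0$, and put $g=|G|$ and $\nabla=\nabla(G)$. For $x\in X$ let $d_G(x)$ be the number of its $\Sigma$-neighbours in $G$. For $y\in Y$ let $\deg_G(y)$ be the number of its $J$-neighbours in $G$. The proof is organised around the quantity
\[
\tau=g-\sum_{x\in X}\Big(\frac{d_G(x)}d\Big)^2.
\]
Double counting gives
\[
\sum_xd_G(x)=rg,\qquad\sum_xd_G(x)^2=\sum_{y\in G}(r+\deg_G(y)),\qquad\sum_xd_G(x)(d-d_G(x))=\nabla.
\]
Hence
\begin{equation}\label{e:tau}
\tau=\sum_{y\in G}\Big(1-\frac{r+\deg_G(y)}{d^2}\Big)=\Big(1-\frac rd\Big)g+\frac\nabla{d^2}.
\end{equation}
All terms here are nonnegative, because $r+\Delta=rd\le d^2$.

\begin{lemma}\label{l:tau}
\begin{enumerate}
\item[(a)] $\tau\ge g/(4n)$.
\item[(b)] $\tau=\Omega(f(g))$; in particular $\tau=\Omega(n)$.
\item[(c)] $\nabla/\Delta=O(\tau)$ and $g/\Delta=O(\tau/n)$.
\end{enumerate}
\end{lemma}

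\begin{proof}
(a) If $r<d$ then $\tau\ge g/d$. If $r=d$, it suffices to show that $\nabla\ge dg/4$. For $g\le3N/4$ this follows from~\eqref{e:gap}. For $g>3N/4$, condition~\eqref{e:half} gives
\[
\nabla\ge\sum_{x\notin A_G}d_G(x)=d(g-|A_G|)\ge dN/4.
\]

(b) We may assume that $\tau<g/2$. By~\eqref{e:tau}, the graph $J[G]$ then has average degree at least $d^2/2-d$, so it has a subgraph of minimum degree $\Omega(n^2)$. A vertex of this subgraph starts $\Omega(n^4)$ paths of length two in $J[G]$, and at most $n$ of them end at any one vertex. So $g=\Omega(n^3)$. Then $f(g)=O(g/n)$, and (a) applies.

(c) If $r\le d/2$, then $\tau\ge g/2$, while $\nabla\le\Delta g$ and $\Delta\ge d-1$. If $r>d/2$, then $\Delta=\Omega(n^2)$, and we use $\nabla\le d^2\tau$ and (a).
\end{proof}

The next lemma locates $G$ roughly, so that a vertex near $G$ can be named with $O(\ln n)$ bits on average.

\begin{lemma}\label{l:net}
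There is a set $M\subseteq A_G$ of size $O(\tau/n)$ such that every vertex of $A_G$ is within distance $6$ of $M$, and $M\cup\{y_0\}$ is connected in the $14$th power of $\Sigma$.
\end{lemma}

\begin{proof}
Let $M$ be a maximal subset of $A_G$ with pairwise distances greater than $6$. The covering property follows from maximality. The connectivity then follows from that of $A_G\cup G$.

Let $x\in M$. Either each of the $d$ neighbours of $x$ contributes at least $1/2$ to the sum in~\eqref{e:tau}, or one of them has $\deg_G(y)\ge d^2/3$. In the second case the ball of radius $3$ about $x$ contains at least $d^2/3$ vertices of $G$. These balls are disjoint, so $|M|\le2\tau/d+3g/d^2=O(\tau/n)$.
\end{proof}

Let $W$ be the set of vertices within distance $9$ of $M$. Then $|W|\le n^{10}|M|$, and $W$ contains $A_G$, $G$ and all $J$-neighbours of vertices of $G$.

\subsection{Containers from a random sample}

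A \emph{seed} consists of independent random variables $\xi_y$ ($y\in Y$) and $\eta$, where each \emph{label} $\xi_y$ is exponential with mean $1$ and $\eta$ is uniform on $\{1,\dots,\lfloor d/4\rfloor\}$. The seed determines a rate and a sample,
\[
q=\frac{48\ln n}d+\frac1\eta,\qquad U=\{y\in Y:\xi_y\le q\}.
\]
Nothing here depends on $G$. Note that $\P(y\in U)\le\E q=O(\ln n/n)$.

\medskip\noindent\textbf{Step 1.} The container.

Let
\[
S=\{x\in W\cap X:\text{ every neighbour of $x$ in $U$ lies in $G$}\}.
\]
Then $A_G\subseteq S$. A vertex $x\in W\cap X$ with $j=d-d_G(x)$ neighbours outside $G$ belongs to $S$ with probability $\E e^{-qj}$. If $j>d/4$, this is at most $n^{-12}$. If $j\le d/4$, then $\P(\eta\le j)\ge4j/d$, and $e^{-qj}\le1/2$ whenever $\eta\le j$. So in this case
\[
\E e^{-qj}\le1-\frac{2j}d\le\Big(\frac{d_G(x)}d\Big)^2.
\]
Summing over $x$ gives
\begin{equation}\label{e:S}
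\E|S|\le g-\tau+n^{-12}|W|=g-(1-o(1))\tau.
\end{equation}

\noindent\textbf{Step 2.} The fingerprint.

For $y\in Y$, let $\pi(y)$ be the $J$-neighbour of $y$ with the smallest label. Call $y$ a \emph{root} if $\xi_y<\xi_{\pi(y)}$. Let $T$ consist of the roots that lie in $G$, and of the non-roots $y\in U$ for which exactly one of $y$ and $\pi(y)$ lies in $G$. Then $T\subseteq W$.

The seed and $T$ determine $G\cap U$. To see this, go through $U$ in increasing order of label. A root lies in $G$ exactly when it lies in $T$. For a non-root $y$, the vertex $\pi(y)$ lies in $U$ and has already been decided, and $T$ says whether $y$ agrees with it. Consequently \emph{the seed, $M$ and $T$ determine $S$}.

Each vertex is a root with probability $1/(\Delta+1)$. Also, $\pi(y)$ is a uniformly random $J$-neighbour of $y$, independent of the event $y\in U$. By Lemma~\ref{l:tau}(c),
\begin{equation}\label{e:T}
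\E|T|\le\frac g{\Delta+1}+\frac{2\nabla}\Delta\,\E q=O\Big(\frac{\tau\ln n}n\Big).
\end{equation}

\noindent\textbf{Step 3.} Fixing the seeds.

By~\eqref{e:S} and~\eqref{e:T}, there is an absolute constant $c_1>0$ such that
\[
V=g-|S|-\frac{c_1n}{\ln n}\,|T|
\]
has mean at least $\tau/2$. Call a seed \emph{good for $G$} if $V\ge\tau/4$. Since $V\le g\le4n\tau$, a seed is good with probability at least $1/(16n)$.

Take an infinite sequence of independent seeds. The probability that none of the first $n^3g$ is good for $G$ is at most $e^{-n^2g/16}$. There are at most $2^{ng}$ sets of size $g$, and $\sum_{g\ge1}2^{ng}e^{-n^2g/16}<1$. So we can fix a sequence, with distinct labels in each seed, in which every admissible $G\ni y_0$ has a good seed of index $i\le n^3|G|$.

\medskip\noindent\textbf{Step 4.} Counting the containers.

For each admissible $G\ni y_0$, construct $S$ from such a seed, put $u=g-|S|$, and place $S$ in $\cS_u$. Since $V\ge\tau/4$, we have
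\[
u\ge\tau/4\qquad\text{and}\qquad|T|\le\frac{u\ln n}{c_1n}.
\]
By Lemma~\ref{l:tau}(b), the first inequality gives $u\ge2c_0f(g)$ for a suitable absolute $c_0>0$. It also shows that $\cS_u$ is empty unless $u=\Omega(n)$.

For such $u$ it remains to count the triples $(i,M,T)$.
\begin{itemize}
\item The index satisfies $i\le n^3g\le16n^4u=\exp(O(u\ln n/n))$.
\item The set $M\cup\{y_0\}$ has size $O(u/n)$ and is connected in a graph of maximum degree at most $n^{15}$. So there are $\exp(O(u\ln n/n))$ choices for $M$.
\item Choose an integer $s=\Theta(u\ln n/n)$ that bounds both $|M|$ and $|T|$. Given $M$, the set $T$ lies in the known set $W$, which has size at most $n^{10}s$. So there are at most $(en^{10})^s=\exp(O(u\ln^2n/n))$ choices for $T$.
\end{itemize}
Multiplying, we obtain $|\cS_u|\le\exp(Ku\ln^2n/n)$ for an absolute constant $K$. \qed

\section{Concluding remarks}

The two logarithms in Theorem~\ref{t:three} have separate sources. One is the mean sampling rate $\E q$, and the other is the cost of naming a vertex of $T$. The heuristic in \cite[Section 9]{JMP} puts the true threshold at order $1/n$, and we do not know whether the logarithms can be removed. Our argument also says nothing about \cite[Conjecture 9.2]{JMP} at densities below $1/n$, where an antichain should no longer be a small perturbation of a subset of one layer.

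\begin{thebibliography}{99}

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen, and A.~Neumaier.
\newblock {\em Distance-Regular Graphs}. Springer, 1989.

\bibitem{HP} D.~Hadas and R.~Peled.
\newblock On the critical fugacity of the hard-core model on regular bipartite graphs.
\newblock {\em Preprint, arXiv:2603.27144}, 2026.

\bibitem{JMP} M.~Jenssen, A.~Malekshahian, and J.~Park.
\newblock On Dedekind's problem, a sparse version of Sperner's theorem, and antichains of a given size in the Boolean lattice.
\newblock {\em arXiv:2411.03400}, 2024. Numbering refers to the arXiv version.

\bibitem{JMP2} M.~Jenssen, A.~Malekshahian, and J.~Park.
\newblock A refined graph container lemma and applications to the hard-core model on bipartite expanders.
\newblock {\em Random Structures \& Algorithms}, 2026. arXiv:2411.03393.

\bibitem{JPS} M.~Jenssen, J.~Park, and M.~Sarantis.
\newblock On the number of antichains in $\{0,1,2\}^n$.
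\newblock {\em Preprint, arXiv:2601.07650}, 2026.

\bibitem{JP} M.~Jenssen and W.~Perkins.
\newblock Independent sets in the hypercube revisited.
\newblock {\em Journal of the London Mathematical Society}, 102:645--669, 2020.

\bibitem{JPP} M.~Jenssen, W.~Perkins, and A.~Potukuchi.
\newblock Independent sets of a given size and structure in the hypercube.
\newblock {\em Combinatorics, Probability and Computing}, 31(4):702--720, 2022.

\bibitem{Kl} D.~Kleitman.
\newblock On Dedekind's problem: the number of monotone Boolean functions.
\newblock {\em Proceedings of the American Mathematical Society}, 21:677--682, 1969.

\bibitem{Ko} A.~D. Korshunov.
\newblock The number of monotone Boolean functions (in Russian).
\newblock {\em Problemy Kibernetiki}, 38:5--108, 1981.

\bibitem{KP} R.~Koteck\'y and D.~Preiss.
\newblock Cluster expansion for abstract polymer models.
\newblock {\em Communications in Mathematical Physics}, 103:491--498, 1986.

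\bibitem{Sa87} A.~A. Sapozhenko.
\newblock On the number of connected subsets with given cardinality of the boundary in bipartite graphs (in Russian).
\newblock {\em Metody Diskretnogo Analiza}, 45:42--70, 1987.

\bibitem{Sa91} A.~A. Sapozhenko.
\newblock On the number of antichains in multilevelled ranked posets.
\newblock {\em Discrete Mathematics and Applications}, 1(2):149--169, 1991.

\bibitem{Sp} E.~Sperner.
\newblock Ein Satz \"uber Untermengen einer endlichen Menge.
\newblock {\em Mathematische Zeitschrift}, 27:544--548, 1928.

\bibitem{Ue} D.~Ueltschi.
\newblock Cluster expansions and correlation functions.
\newblock {\em Moscow Mathematical Journal}, 4(2):511--522, 2004.

\end{thebibliography}

\end{document}
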